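\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\E}{\mathrm E}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\HX}{\mathrm{HX}}
\newcommand{\KX}{\mathrm{KX}}
\newcommand{\K}{\mathrm K}
\newcommand{\Hh}{\mathrm H}
\newcommand{\Ct}{\mathrm C}
\newcommand{\Roe}{\mathrm C^*}
\newcommand{\Loc}{\mathrm C^*_{\mathrm L}}
\newcommand{\Kom}{\mathfrak K}
\newcommand{\hc}{\mathfrak c}
\newcommand{\hcb}{\overline{\mathfrak c}}
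\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rI}{\mathrm I}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\rIII}{\mathrm{III}}

\title{Secondary cup and cap products for arbitrary coarse triads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wulff's secondary cup and cap products in coarse (co-)homology are defined relative to subspaces into which the ambient space deforms in a controlled way. We remove this hypothesis for coarse $\K$-theory and $\K$-homology with arbitrary coefficients and for all theories obtained from spectra. The products exist relative to any two non-empty subspaces of any proper metric space, and they are compatible with Roe's product, transgression, assembly and coassembly. In particular, coassembly is always a ring homomorphism, and assembly is a module map for all spaces of bounded geometry.

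Two counterexamples mark the limits of these results: bounded geometry cannot be omitted from the last statement, and there are coarse theories whose secondary products have no natural extension.
\end{abstract}

\section{Introduction}

The first multiplicative structure in coarse geometry was the product of degree $-1$ that Roe defined on his coarse cohomology \cite[Section 2.4]{Roe93}. Wulff found an analogue on the coarse $\K$-theory of coarsely contractible spaces and proved that, for such spaces, the coassembly map of Emerson and Meyer \cite{EM06} is a ring homomorphism \cite{Wul16}. In \cite{Wul21} he developed this into a general theory. Starting from a cross or slant product, he constructs secondary products
\begin{align}
\Cup&\colon \EX_\rI^m(X,A)\otimes\EX_\rII^n(X,B)\to\EX_\rIII^{m+n-1}(X,A\cup B),\label{eq:cup}\\
\Cap&\colon \EX^\rI_m(X,A\cup B)\otimes\EX_\rII^n(X,B)\to\EX^\rIII_{m-n+1}(X,A),\label{eq:cap}
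\end{align}
and compares them with Roe's product, with the products on coronas, and with the products on the $\K$-theory of stable Higson coronas and Roe algebras.

All of this requires $(X;A,B)$ to be a \emph{deformation triad}, meaning that $X$ admits controlled deformations into $A$ and into $B$. The restriction is severe. For a finitely generated group with $A=B=\{e\}$ it forces finite presentability. With $A=B$ a point it also excludes every infinite coarse disjoint union of finite spaces, and thus expanders and box spaces. The main question left open in \cite[Section 1]{Wul21} is when the restriction is really needed. We show that it is superfluous for the theories to which the comparison theorems are usually applied, but that it cannot be dropped in the axiomatic setting.

Our construction uses no deformation of $X$. The union $\cP$ of the Rips complexes of a discretization is a simplex and hence contractible. The contraction does not respect the Rips filtration, so it cannot be used directly. However, under a mild continuity assumption every coarse cohomology class vanishes on a subcomplex $U\subset\cP$ that contains almost all simplices at each scale, and relative to $U$ the Rips filtration can be exchanged for the filtration by finite subcomplexes. This identifies $\EX^{*+1}(X,A)$ with the direct limit of the relative cohomology groups, with arbitrary supports, of the complexes $U$. The secondary products are the primary products of these complexes.

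Throughout, a \emph{triad} $(X;A,B)$ is a proper metric space, with finite distances, together with two non-empty closed subsets.

\begin{introthm}[cf.\ Theorems \ref{thm:products}, \ref{thm:comparison}, \ref{thm:roe}]\label{A}
For coarse $\K$-theory and $\K$-homology with arbitrary coefficient $\Roe$-algebras, and for the coarse theories associated to any pairing of spectra, natural products \eqref{eq:cup} and \eqref{eq:cap} exist for all triads. They inherit associativity and graded commutativity from the underlying products, and they coincide with Wulff's products on deformation triads. In ordinary coarse cohomology, $\Cup$ coincides with Roe's product whenever the triad is excisive.
\end{introthm}

The theorem is proved for every theory with the continuity property of Definition~\ref{def:continuous}. For $\Cap$ we also need the slant product to extend to classes with arbitrary supports (Definition~\ref{def:extension}). The next result holds in the same generality.

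\begin{introthm}[cf.\ Theorem \ref{thm:transgression}]\label{B}
For every triad and every Higson dominated corona, the transgression maps satisfy
\[T^*(\xi\cup\eta)=T^*\xi\Cup T^*\eta,\qquad T_*(x\Cap T^*\eta)=T_*x\cap\eta .\]
\end{introthm}

Our main application concerns the assembly and coassembly maps
\[\mu\colon\KX_*(X,A;D)\to\K_*(\Roe(X,A;D)),\qquad \mu^*\colon\K_{-*}(\hc(X,A;D))\to\KX^{*+1}(X,A;D).\]

\begin{introthm}[cf.\ Theorem \ref{thm:assembly}]\label{C}
Let $(X;A,B)$ be any triad and let $D,D'$ be $\Roe$-algebras. Then
\[\mu^*(\xi\cup\eta)=\mu^*\xi\Cup\mu^*\eta\]
for all $\xi\in\K_*(\hc(X,A;D))$ and $\eta\in\K_*(\hc(X,B;D'))$. If $X$ has bounded geometry, then also
\[\mu(x\Cap\mu^*\eta)=\mu(x)\cap\eta\qquad\text{for all }x\in\KX_*(X,A\cup B;D).\]
\end{introthm}

This is \cite[Theorem 3]{Wul21} without the deformation hypothesis. Taking $A=B$ to be a point, it gives the main theorem of \cite{Wul16} for all proper metric spaces.

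One would like to go further, and to have the products for all coarse theories and the last formula for all spaces. Both statements are false.

\begin{introthm}[cf.\ Theorems \ref{thm:noextension}, \ref{thm:spheres}]\label{D}\leavevmode
\begin{enumerate}
\item There are coarsified theories with cross and slant products for which Wulff's secondary products have no natural bi-additive extension to all triads, or even to all pointed subspaces of trees of bounded degree.
\item There is a pointed proper metric space with classes $x,\eta$ such that $\mu(x)=0$ and $\mu(x\Cap\mu^*\eta)\neq0$.
\end{enumerate}
\end{introthm}

For ordinary coefficients, the idea of reading coarse cohomology as a shifted cohomology at infinity is not new. It is implicit in Roe's formula, Hartmann \cite{Har22} studies a cup product on such a cohomology, and Banerjee \cite{Ban24} proves a comparison for spaces that are uniformly contractible at infinity. The multiplication of localization algebras by Higson functions in Section~\ref{sec:assembly} is taken from \cite{EWZ21,Wul21}. Related pairings with commutative coronas, and their compatibility with index maps, are studied by Bunke and Ludewig \cite{BL24}. The space in the second part of Theorem~\ref{D} is Yu's counterexample \cite{Yu98} to the coarse Baum--Connes conjecture without bounded geometry. Parts of \cite{Wul21} allow coarse spaces that are disconnected or not equivalent to a proper metric space, and we do not treat these.

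Section~\ref{sec:framework} fixes the class of theories. Sections~\ref{sec:infinity} and \ref{sec:products} contain the construction, which is compared with those of Wulff and Roe in Sections~\ref{sec:deformation} and \ref{sec:ordinary}. Theorems~\ref{B}, \ref{C} and \ref{D} are proved in Sections~\ref{sec:transgression}, \ref{sec:assembly} and \ref{sec:counter}, respectively.

\section{Framework and standing assumptions}\label{sec:framework}

We use the framework of \cite[Section 5]{Wul22} and \cite[Section 8]{Wul21}. A $\sigma$-locally compact space $\cZ=\bigcup_rZ_r$ is an increasing union of locally compact Hausdorff spaces, each closed in the next. A map sends each stage continuously into some stage, and it is proper if these restrictions are proper. If $Z$ and $S$ are closed subsets of a common space, we abbreviate the pair $(Z,Z\cap S)$ to $(Z,S)$.

All (co-)homology theories on these spaces are \emph{single-space theories}. They are functorial for proper maps and satisfy the homotopy axiom, the exactness axiom and strong excision, $\E^*(\cZ,\cZ_1)\cong\E^*(\cZ\setminus\cZ_1)$. Homology theories are also assumed to satisfy $\E_*(\cZ)=\varinjlim\E_*(Z_r)$. A theory may be defined only for second countable stages, in which case coronas are understood to be metrizable.

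Cross products $\E_\rI^*\otimes\E_\rII^*\to\E_\rIII^*$ and slant products $\E^\rI_*\otimes\E_\rII^*\to\E^\rIII_*$ are natural and obey the following rules for the connecting homomorphisms in the first and the second factor, respectively:
\begin{equation}\label{eq:signs}
\begin{aligned}
\delta(x\times y)&=\delta x\times y,&\qquad \delta(x\times y)&=(-1)^{|x|}\,x\times\delta y,\\
\partial(z/y)&=\partial z/y,& \partial z/y&=(-1)^{|z|}\,z/\delta y.
\end{aligned}
\end{equation}
We omit the Roman indices when the context determines them.

Every triad is coarsely equivalent to a locally finite one: choose a locally finite coarsely dense subset in each of $A\cap B$, $A\setminus B$, $B\setminus A$ and $X\setminus(A\cup B)$. As all our constructions are natural, we assume from now on that $X$ is locally finite. Let $\cP=\cP(X)$ be the simplex of finitely supported probability measures on $X$, filtered by the Rips complexes $P_r$, $r\in\N$. Let $\cP_A$ be the face spanned by $A$. The coarse theories are
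\[\EX^*(X,A)=\E^*(\cP,\cP_A),\qquad \EX_*(X,A)=\E_*(\cP,\cP_A).\]

\begin{defn}\label{def:continuous}
A cohomology theory $\E^*$ is \emph{continuous} if
\begin{enumerate}
\item[(a)] $\varinjlim\E^*(V_i)\cong\E^*(Z)$ whenever a locally compact space $Z$ is the directed union of open subsets $V_i$, and
\item[(b)] there is a natural Milnor sequence
\[0\to\textstyle\varprojlim^1\E^{n-1}(Z_r)\to\E^n(\cZ)\to\varprojlim\E^n(Z_r)\to0.\]
\end{enumerate}
\end{defn}

Suppose that the stages of $\cZ$ are $\sigma$-compact. Let $\cZ^\flat$ be the same set, filtered by a cofinal sequence of compact subsets of the stages. We call
\[h^*(\cZ,\cZ_1)=\E^*(\cZ^\flat,\cZ_1^\flat)\]
the \emph{cohomology with arbitrary supports}. Every map out of $\cZ^\flat$ is proper. Hence $h^*$ is functorial and homotopy invariant for all maps, and every map $g\colon\cZ\to\mathcal W$ induces $g^*\colon\E^*(\mathcal W)\to h^*(\cZ)$. Moreover $h^*$ has long exact sequences and satisfies excision for closed subsets. A cross product gives it cup products.

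\begin{defn}\label{def:extension}
An \emph{extension to arbitrary supports} of a slant product is a family of homomorphisms
\[\cap\colon\E^\rI_m(Z,Z_1\cup Z_2)\otimes h_\rII^n(Z,Z_2)\to\E^\rIII_{m-n}(Z,Z_1),\]
for second countable locally compact $Z$ and closed $Z_1,Z_2\subset Z$, with the following properties.
\begin{enumerate}
\item[(C1)] $f_*(c\cap f^*v)=f_*c\cap v$ for proper maps $f$ respecting the subspaces.
\item[(C2)] $c\cap g^*w=(\id,g)_*c/w$ for every continuous map $g\colon(Z,Z_2)\to(W,W_2)$ to a locally compact pair and every $w\in\E^n(W,W_2)$.
\item[(C3)] Let $Z_2\subset Z'\subset Z$ be closed, $v\in h^n(Z',Z_2)$ and $c\in\E_m(Z,Z_1\cup Z')$, with boundary $\partial c\in\E_{m-1}(Z',Z_1\cup Z_2)$. Then $\partial c\cap v$ maps to $(-1)^mc\cap\delta v$ in $\E_*(Z,Z_1)$.
\end{enumerate}
\end{defn}

\begin{example}[$\K$-theory]\label{ex:K}
Tensor products of $\Roe$-algebras are maximal, and $\mathbb E$ denotes Connes--Higson $E$-theory. As in \cite[Section 9]{Wul21}, put
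\[\K^n(\cZ;D)=\K_{-n}(\Ct_0(\cZ)\otimes D),\qquad \K_m(Z;D)=\mathbb E_m(\Ct_0(Z),D).\]
The first group is Phillips' $\K$-theory of $\sigma$-$\Roe$-algebras, which has a Milnor sequence \cite{Phi89}. Thus $\K^*(-;D)$ is continuous. The slant product is $z/w=(z\otimes1)\circ(1\otimes w)$. The rules \eqref{eq:signs} hold when the homological boundary of a class of degree $m$ is $(-1)^m$ times composition with the class of the extension.

For $Z$ as in Definition~\ref{def:extension}, let $\Ct_b(Z,Z_2;D'\otimes\Kom)$ be the algebra of bounded continuous functions vanishing on $Z_2$. Its inclusion into the algebra of all such continuous functions induces an isomorphism
\begin{equation}\label{eq:bounded}
\K_{-n}(\Ct_b(Z,Z_2;D'\otimes\Kom))\cong h^n(Z,Z_2;D').
\end{equation}
To see this, choose a proper function $\rho\colon Z\to[0,\infty)$ and restrict functions to $\rho^{-1}(\N)$. For the first algebra, kernel and quotient are bounded products of sequences of stable $\Roe$-algebras. For the second they are the unrestricted products of the same sequences. $\K$-theory takes both kinds of product to products of groups, by \cite[Proposition 2.7.12]{WY20} and by the Milnor sequence. The five lemma gives \eqref{eq:bounded}.

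Now let
\[M\colon\Ct_0(Z\setminus Z_1)\otimes\Ct_b(Z,Z_2;D'\otimes\Kom)\to\Ct_0(Z\setminus(Z_1\cup Z_2))\otimes D'\otimes\Kom\]
be pointwise multiplication, and set $c\cap v=(c\otimes1)\circ M\circ(1\otimes v)$. Properties (C1) and (C2) follow from identities between $*$-homomorphisms. Property (C3) holds because $M$ is a morphism between the extensions given by restriction to $Z'$.
\end{example}

\begin{example}[Spectra]\label{ex:spectra}
For a spectrum $\mathbf E$, let $\Gamma_c(Z;\mathbf E)\simeq\Gamma_c(Z;\mathbb S)\otimes\mathbf E$ be the compactly supported sections of the constant sheaf; see \cite{Vol21}. This functor takes open--closed decompositions to fibre sequences, directed open unions to colimits, and, for $\mathbf E=\mathbb S$, products to tensor products. Put
\[\E^n(\cZ)=\pi_{-n}\operatorname{holim}_r\Gamma_c(Z_r;\mathbf E),\qquad \E_m(Z)=\pi_m\operatorname{map}(\Gamma_c(Z;\mathbb S),\mathbf E).\]
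Then $\E^*$ is continuous, and a pairing $\mathbf E_\rI\otimes\mathbf E_\rII\to\mathbf E_\rIII$ induces cross and slant products. The extension to arbitrary supports is defined as in Example~\ref{ex:K}. Here $M$ is the colimit, over the relatively compact open $V\subset Z\setminus Z_1$, of the multiplications
\[\Gamma_c(V;\mathbb S)\otimes\operatorname{holim}_K\Gamma_c(K\setminus Z_2;\mathbf E_\rII)\to\Gamma_c(V\setminus Z_2;\mathbf E_\rII),\]
where $K$ runs through the compact subsets of $Z$. Eilenberg--Mac Lane spectra give ordinary coarse (co-)homology.
\end{example}

\section{Neighborhoods of infinity}\label{sec:infinity}

Call a subcomplex of $P_r$ \emph{cofinite} if it contains all but finitely many simplices of $P_r$.

\begin{defn}
A \emph{neighborhood of infinity} is a subcomplex $U\subset\cP$ such that $U_r=U\cap P_r$ is cofinite for every $r$. We filter $U$ by the $U_r$.
\end{defn}

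Neighborhoods of infinity are closed under finite intersections. They are also closed under preimages by the simplicial maps that coarse maps induce. All direct limits over $U$ below are taken along restriction to smaller neighborhoods.

\begin{lem}\label{lem:vanishing}
If $\E^*$ is continuous, then $\varinjlim_U\E^*(U,\cP_A)=0$.
\end{lem}

\begin{proof}
Write $G^*(Q)=\E^*(Q,\cP_A)$, put $P_{-1}=\emptyset$, and fix $U$. Let $Q\subset U_{r-1}$ be cofinite in $P_{r-1}$. Consider the subcomplexes $Q'\subset U_r$ that are cofinite in $P_r$ and satisfy $Q'\cap P_{r-1}=Q$. They are closed under finite intersections. They include $Q\cup(P_r\cap\cP_{X\setminus F})$ for every sufficiently large finite set $F$, so their intersection is $Q$. Applying (a) to the open sets $P_r\setminus(Q'\cup\cP_A)$ and using the five lemma, we get
\begin{equation}\label{eq:tautness}
\varinjlim_{Q'}G^*(Q')\cong G^*(Q).
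\end{equation}
Any sequence of complexes obtained by successive choices of this kind is the sequence of stages of a neighborhood of infinity contained in $U$.

Let $z\in G^n(U)$. By injectivity in \eqref{eq:tautness}, we can choose such a sequence $V_r$ inductively so that $z$ vanishes on every $V_r$. By (b), the restriction of $z$ to $V=\bigcup V_r$ is then the $\varprojlim^1$-class of a sequence $b_r\in G^{n-1}(V_r)$.

Now apply \eqref{eq:tautness} with $V$ in place of $U$. Start with $W_0=V_0$ and $c_0=0$. By surjectivity, we can choose inductively $W_r\subset V_r$ and $c_r\in G^{n-1}(W_r)$ with
\[c_{r-1}-c_r|_{W_{r-1}}=b_{r-1}|_{W_{r-1}}.\]
These equations say that the $\varprojlim^1$-class vanishes on $W=\bigcup W_r$. So $z|_W=0$.
\end{proof}

Each $P_r\setminus U$ lies in a finite subcomplex, and each finite subcomplex lies in some $P_r$. Hence the filtrations of $\cP$ and $\cP^\flat$ are equivalent on the complement of $U$. By strong excision,
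\begin{equation}\label{eq:refilter}
\E^*(\cP,U\cup S)\cong h^*(\cP,U\cup S)
\end{equation}
for every closed $S\subset\cP$. For any theory we can therefore form the composition
\[h^{n-1}(U,\cP_A)\cong h^{n-1}(U\cup\cP_A,\cP_A)\xrightarrow{\ \delta\ }h^n(\cP,U\cup\cP_A)\cong\E^n(\cP,U\cup\cP_A)\to\EX^n(X,A).\]
These maps assemble to a natural homomorphism
\[\beta\colon\varinjlim_Uh^{n-1}(U,\cP_A)\to\EX^n(X,A).\]

\begin{thm}\label{thm:beta}
If $\E^*$ is continuous and $A\ne\emptyset$, then $\beta$ is an isomorphism.
\end{thm}

\begin{proof}
The space $\cP^\flat$ is filtered by finite simplices. The linear contraction onto a point of $A$ is therefore a homotopy of the pair $(\cP^\flat,\cP_A^\flat)$. Thus $h^*(\cP,\cP_A)=0$, and $\delta$ is an isomorphism. The last arrow lies in a long exact sequence whose third term is $\E^*(U,\cP_A)$. By Lemma~\ref{lem:vanishing} it becomes an isomorphism in the limit.
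\end{proof}

The face $\cP_{A\cup B}$ is larger than $\cP_A\cup\cP_B$, and for non-excisive triads the difference matters. We deal with it by thickening. For $0<\varepsilon\le1$ put
\[N_\varepsilon A=\{\lambda\in\cP\mid\lambda(A)\ge\varepsilon\},\qquad NA=N_{1/2}A.\]
Then $N_1A=\cP_A$, and for $\varepsilon+\varepsilon'\le1$ we have
\begin{equation}\label{eq:cover}
N_{\varepsilon+\varepsilon'}(A\cup B)\subset N_\varepsilon A\cup N_{\varepsilon'}B.
\end{equation}

\begin{lem}\label{lem:thick}
For every subcomplex $Q\subset\cP$, the inclusion $(Q,\cP_A)\subset(Q,N_\varepsilon A)$ is a homotopy equivalence of pairs through maps that preserve every simplex. It therefore induces isomorphisms on $\E_*$, $\E^*$ and $h^*$.
\end{lem}

\begin{proof}
Let $p_A(\lambda)$ be the normalization of the non-zero measure
\[\lambda|_A+\max\{0,1-\lambda(A)/\varepsilon\}\,\lambda|_{X\setminus A}.\]
The map $p_A$ preserves every simplex and sends $N_\varepsilon A$ into $\cP_A$. It does not decrease $\lambda(A)$, so the linear homotopy from $p_A$ to the identity preserves both subspaces.
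\end{proof}

We use these isomorphisms without further mention.

\section{Secondary cup and cap products from neighborhoods of infinity}\label{sec:products}

By \eqref{eq:cover} and Lemma~\ref{lem:thick}, the cup and cap products relative to $N_\varepsilon A$ and $N_{\varepsilon'}B$ give homomorphisms
\begin{align}
\cup&\colon h^m(Q,\cP_A)\otimes h^n(Q,\cP_B)\to h^{m+n}(Q,\cP_{A\cup B}),\label{eq:Qcup}\\
\cap&\colon\E_m(Q,\cP_{A\cup B})\otimes h^n(Q,\cP_B)\to\E_{m-n}(Q,\cP_A).\label{eq:Qcap}
\end{align}
In \eqref{eq:Qcap}, $Q$ is a subcomplex of some $P_r$. By naturality, neither map depends on $\varepsilon$ and $\varepsilon'$.

\begin{defn}\label{def:products}
Let $(X;A,B)$ be a triad.
\begin{enumerate}
\item Suppose a cross product is given and $\E_\rI^*$, $\E_\rII^*$ are continuous. The \emph{secondary cup product} is defined by
\[\beta(u)\Cup\beta(v)=\beta(u\cup v).\]
\item Suppose a slant product with an extension to arbitrary supports is given and $\E_\rII^*$ is continuous. Let $x\in\EX_m(X,A\cup B)$ be represented by $c\in\E_m(P_r,\cP_{A\cup B})$, and let $y=\beta(v)$ with $v\in h^{n-1}(U,\cP_B)$. Put $Q=U_r$. Choose $A'\supset A$ with $A'\setminus A$ finite and $P_r\subset Q\cup\cP_{A'}$. Let $c'$ be the image of $c$ in
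\[\E_m(P_r,\cP_{A'\cup B})\cong\E_m(Q,\cP_{A'\cup B}).\]
The \emph{secondary cap product} $x\Cap y$ is the image of $c'\cap v|_Q$ in
\[\EX_{m-n+1}(X,A')\cong\EX_{m-n+1}(X,A).\]
\end{enumerate}
\end{defn}

The last isomorphism holds because $A\subset A'$ is a coarse equivalence, $A$ being non-empty.

\begin{thm}\label{thm:products}
The secondary products are well defined. For coarse maps $f$ of triads,
\[f^*(x\Cup y)=f^*x\Cup f^*y,\qquad f_*(x\Cap f^*y)=f_*x\Cap y.\]
If the cross products are graded commutative, then $x\Cup y=(-1)^{(m-1)(n-1)}y\Cup x$ for classes of degrees $m$ and $n$. If they are associative, then so is $\Cup$. If $c\cap(v\cup w)=(c\cap v)\cap w$ holds for arbitrary supports, then $x\Cap(y\Cup z)=(x\Cap y)\Cap z$.
\end{thm}

\begin{proof}
The product \eqref{eq:Qcup} commutes with restriction, so $\Cup$ is well defined by Theorem~\ref{thm:beta}. For $\Cap$, any two sets of choices become equal after enlarging $r$, shrinking $U$ and enlarging $A'$. Once $A'$ is large enough, each of these changes is an inclusion of complexes or of subspaces, so by (C1) it does not affect the result.

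A coarse map $f$ induces a simplicial map that is proper on each Rips complex and respects the thickened subspaces. Use a neighborhood $U$ on the target and $f^{-1}U$ on the source. Naturality then follows from naturality of $\cup$ and from (C1).

Commutativity is inherited from \eqref{eq:Qcup}, as $\beta$ raises degrees by one. Finally, by \eqref{eq:cover}, both bracketings of a triple product can be computed relative to $N_{1/3}A$, $N_{1/3}B$ and $N_{1/3}C$, with the same $U$, $r$ and $A'$. There they agree by assumption.
\end{proof}

In particular, for a ring spectrum or for $\K$-theory and a point $o\in X$, the group $\EX^{*+1}(X,o)\cong\varinjlim_U h^*(U)$ is a graded ring with unit $\beta(1)$, and $\EX_*(X,o)$ is a module over it.

\begin{example}
Let $X=\{k^2\mid k\in\N\}$. Each $P_r$ has only finitely many edges, so the discrete neighborhoods of infinity are cofinal. Hence $\HX^1(X,o;\Z)=\prod\Z/\bigoplus\Z$ with pointwise multiplication.

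On the other hand, the Rips complexes of $X\times X$ have compactly supported cohomology only in degree zero, and the Milnor sequence gives $\HX^2((X,o)\times(X,o);\Z)=0$. So the secondary product does not factor through the coarse cross product, as it does in Wulff's construction.
\end{example}

\section{Comparison with the products of deformation triads}\label{sec:deformation}

We recall the construction of \cite[Sections 4 and 6]{Wul21}. Let $J$ be an interval and $\cV=\{V_x\}_{x\in X}$ a family of neighborhoods of the diagonal in $J\times J$. The coarse structure of $X\times_\cV J$ is generated by the entourages of $X$, acting in all slices simultaneously, and by
\[E_\cV=\{((x,s),(x,t))\mid(s,t)\in V_x\}.\]
For a deformation triad there are $\cV$ and a controlled map $H^A\colon X\times_\cV[0,1]\to X$ with $H^A_0=\id$, $H^A_t(A)\subset A$ and $H^A_1(X)\subset A$. There is a corresponding map $H^B$.

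Write $I=[-1,1]$, $I_-=[-1,0]$, $I_+=[0,1]$, $t^\pm=\max\{\pm t,0\}$ and $C=A\cup B$. For sufficiently fine $\cV$, the formula $\Gamma(x,t)=(H^A_{t^-}x,H^B_{t^+}x)$ defines a coarse map
\[\Gamma\colon(X,C)\times_\cV(I,\partial I)\to(X,A)\times(X,B).\]
Wulff's products, for $x$ of degree $m$, are
\begin{equation}\label{eq:wulff}
(-1)^m\sigma^*\Gamma^*(x\times y)\qquad\text{and}\qquad(-1)^{m+1}(\Gamma_*\sigma_*x)/y.
\end{equation}
The suspension isomorphisms $\sigma^*$, $\sigma_*$ are inverse to the connecting homomorphisms at the lower endpoint of the interval. We use the same convention for topological suspensions.

The following lemma is the topological reformulation of \cite[Section 8]{Wul21}. We include the thickenings, so that no excisiveness is needed.

\begin{lem}\label{lem:topological}
There is a map $G^A\colon\cP\times[0,1]\to\cP$ with $G^A_0=\id$, $G_t^A(NA)\subset NA$ and $G^A_1(\cP)\subset NA$, and a corresponding map $G^B$, such that the products \eqref{eq:wulff} are unchanged when $\Gamma$ is replaced by the proper map
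\[G\colon(\cP,\cP_C)\times(I,\partial I)\to(\cP,NA)\times(\cP,NB),\qquad G(\lambda,t)=(G^A_{t^-}\lambda,G^B_{t^+}\lambda),\]
and the coarse operations by the topological ones.
\end{lem}

\begin{proof}
The coarse cross and slant products are defined by inverting the map induced by the product measure embedding $j\colon\cP\times\cP\to\cP(X\times X)$. Let $\pi$ send a measure on $X\times X$ to its two marginals. Then $\pi j=\id$, and $\pi$ maps the face spanned by $A\times X\cup X\times B$ into $NA\times\cP\cup\cP\times NB$. Hence the coarse products are $\pi^*(x\times y)$ and $\pi_*z/y$, formed relative to $NA$ and $NB$.

For each $x\in X$, subdivide $I$ into finitely many intervals $J$ with $J\times J\subset V_x$, taking $0$ as a subdivision point. The points $(x,t)$ with $t$ a subdivision point for $x$ form a discretization $Z$ of $X\times_\cV I$. Define $i\colon\cP\times I\to\cP(Z)$ by linear interpolation on each $\{x\}\times I$ and by affine extension in the first variable. If $\lambda\in P_r$, then any two points in the support of $i(\lambda,t)$ are joined by a step in $E_\cV$, a step of length at most $r$ in a slice, and another step in $E_\cV$. So $i$ is a map of $\sigma$-locally compact spaces, and it is proper.

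The map $i$ respects the triples that define the suspensions and is the standard inclusion on $\cP\times\{-1\}$. By naturality of connecting homomorphisms, the coarse suspensions are the topological ones composed with $i^*$ or $i_*$.

It remains to put $G=\pi\circ\cP(\Gamma)\circ i$. This has the stated form. The maps $G^A_t$ are affine and preserve $\cP_A$, so they preserve $NA$, and $G^A_1(\cP)\subset\cP_A$. The same holds for $B$.
\end{proof}

\begin{thm}\label{thm:comparison}
On deformation triads, the products of Definition~\ref{def:products} equal the products \eqref{eq:wulff}.
\end{thm}

\begin{proof}
\emph{The cup product.} Let $x=\beta(u)$ and $y=\beta(v)$, with $u\in h^{m-1}(U,NA)$ and $v\in h^{n-1}(U,NB)$. Put $U^A=U\cup NA$ and $U^B=U\cup NB$. One coordinate of $G(\lambda,t)$ always equals $\lambda$, so $G$ is also a map
\[(\cP,U\cup\cP_C)\times(I,\partial I)\to(\cP,U^A)\times(\cP,U^B).\]
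By naturality and \eqref{eq:refilter}, it suffices to prove
\begin{equation}\label{eq:goal}
(-1)^m\sigma^*G^*(\delta u\times\delta v)=\delta(u\cup v)\quad\text{in }h^*(\cP,U\cup\cP_C).
\end{equation}

By \eqref{eq:signs}, $(-1)^m\delta u\times\delta v$ is the coboundary of $\delta u\times v$ for the triple
\[\bigl(\cP\times\cP,\quad U^A\times\cP\cup\cP\times U^B,\quad U^A\times\cP\cup\cP\times NB\bigr).\]
With $S=\cP_C\times I\cup\cP\times\partial I$, the map $G$ sends the triple $(\cP\times I,\ U\times I\cup S,\ U\times I_+\cup S)$ into this one. Hence
\[(-1)^mG^*(\delta u\times\delta v)=\delta w,\qquad w=G^*(\delta u\times v)\in h^*((U,\cP_C)\times(I_-,\partial I_-)),\]
where $w$ is extended by zero over $I_+$.

Next, $\delta u\times v$ is the coboundary of $u\times v$ for the triple
\[\bigl(\cP\times U^B,\quad U^A\times U^B\cup\cP\times NB,\quad NA\times U^B\cup\cP\times NB\bigr).\]
With $S'=(U\cap\cP_C)\times I_-\cup U\times\{-1\}$, the map $G$ sends $(U\times I_-,\ U\times\{0\}\cup S',\ S')$ into this triple, and it is the diagonal on $U\times\{0\}$. So $w$ is the coboundary of $u\cup v$ placed at the upper endpoint of $I_-$. That is, $w=-(\sigma^*)^{-1}(u\cup v)$. Since connecting homomorphisms anticommute with suspension, $\delta w=(\sigma^*)^{-1}\delta(u\cup v)$. This is \eqref{eq:goal}.

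\emph{The cap product.} Use the notation of Definition~\ref{def:products}, and choose $R$ with $G(P_r\times I)\subset P_R\times P_R$. By \eqref{eq:refilter}, $\delta v$ restricts to a class $y'\in\E^n(P_R,U^B)$ that lifts the restriction of $y$. Choose a finite set $F$ with $P_r\subset Q\cup\cP_F$. Take $A'$ so large that $\cP_{A'}$ contains the compact set $G^A(\cP_F\times[0,1])$. Wulff's product is then represented by
\[(-1)^{m+1}(G_*\sigma_*c)/y'\in\E_*(P_R,NA'),\]
where $G$ is viewed as a map into $(P_R,NA')\times(P_R,U^B)$.

Now $G$ maps all of $P_r\times I_-$ into the subspace of this pair. Indeed, for $\lambda\in Q$ the second coordinate lies in $U$, and for $\lambda\in\cP_F$ the first lies in $\cP_{A'}$. On $P_r\times I_+$ we have $G=(\pr,G^B)$, which sends the part over $\cP_{A'\cup B}$ into the subspace. Consequently $G_*\sigma_*c=(\pr,G^B)_*s$, where
\[s=\sigma_*c'\in\E_{m+1}((Q,\cP_{A'\cup B})\times(I_+,\partial I_+)).\]
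By naturality of the slant product and (C2), $(\pr,G^B)_*s/y'=\pr_*(s\cap(G^B)^*y')$.

Put $Z_2=Q\times\{1\}\cup(Q\cap NB)\times I_+$ and $Z'=Q\times\{0\}\cup Z_2$. Then $G^B$ maps the triple $(Q\times I_+,Z',Z_2)$ to $(\cP,U^B,NB)$, and it is the inclusion on $Q\times\{0\}$. So $(G^B)^*y'$ is the coboundary of $v|_Q$ placed at the lower endpoint. The boundary of $s$ at that endpoint is $c'$. By (C3),
\[\pr_*(s\cap(G^B)^*y')=(-1)^{m+1}c'\cap v|_Q,\]
and the two signs cancel.
\end{proof}

\section{Secondary products on ordinary coarse (co-)homology}\label{sec:ordinary}

Fix a pairing of coefficient groups. A coarse cochain on a locally finite space is one that has finite support in each $P_r$. Equivalently, it vanishes on some neighborhood of infinity, namely on the complex of simplices none of whose faces lies in its support. Thus the isomorphism
\[\varinjlim_U h^*(\cP,U\cup\cP_A)\cong\HX^*(X,A)\]
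is the description of coarse cohomology by Roe's complex.

Choose $a\in A$, $b\in B$ and a total order on $X$ in which $A\setminus B$ precedes $A\cap B$ and $A\cap B$ precedes $B\setminus A$. We use alternating chains and cochains. For $\varphi,\psi$ of degrees $m,n$, we evaluate the products of \cite[Section 7]{Wul21} on \emph{increasing} tuples:
\begin{align*}
(\varphi\cup\psi)(x_0,\dots,x_{m+n})&=\varphi(x_0,\dots,x_m)\,\psi(x_m,\dots,x_{m+n}),\\
(x_0,\dots,x_k)\cap\psi&=\psi(x_k,\dots,x_{k-n})\,(x_0,\dots,x_{k-n}).
\end{align*}
Let $r_a$ be the operator that prepends the vertex $a$ to a chain, and let $s_a$ be its transpose.

\begin{thm}\label{thm:roe}
Let $(X;A,B)$ be any triad. Let $\varphi,\psi$ be coarse cocycles of degrees $m,n\geq1$ relative to $A,B$, and let $c$ be a coarse $k$-cycle relative to $A\cup B$. Then
\begin{align*}
[\varphi]\Cup[\psi]&=\bigl[(-1)^{m+1}s_a\varphi\cup\psi+\varphi\cup s_b\psi\bigr],\\
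[c]\Cap[\psi]&=\bigl[c\cap s_b\psi+(-1)^kr_a(c\cap\psi)\bigr].
\end{align*}
\end{thm}

\begin{proof}
For a simplex $\tau$, write $\tau_A=\tau\cap\cP_A$. Assign to $\tau$ the complex $\tau_A\times\tau\cup\tau\times\tau_B$ if $\tau\subset\cP_{A\cup B}$, and $\tau\times\tau$ otherwise. This is an acyclic carrier. It carries the map $(p_A,p_B)$ of Lemma~\ref{lem:thick}, with $\varepsilon=1/2$, which induces the products \eqref{eq:Qcup} and \eqref{eq:Qcap}.

It also carries the Alexander--Whitney diagonal. Indeed, if an increasing tuple in $A\cup B$ is split at a vertex, then either the front face lies in $A$ or the back face lies in $B$. By the acyclic carrier theorem, \eqref{eq:Qcup} and \eqref{eq:Qcap} are computed by the formulas above. The chain homotopy stays within each simplex, so it applies to locally finite chains as well.

Let $\varphi$ and $\psi$ vanish on $U$. Since $\delta s_a\varphi=\varphi$, the cochain $s_a\varphi$ is a cocycle on $(U,\cP_A)$ with $\beta[s_a\varphi]=[\varphi]$. Likewise $\beta[s_b\psi]=[\psi]$. So $[\varphi]\Cup[\psi]$ is represented by $\delta(s_a\varphi\cup s_b\psi)$, which is the first cocycle.

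The chain $c\cap\psi$ is finite. The second expression is therefore a controlled chain that differs from $c\cap s_b\psi$ by a finite chain. It is a cycle modulo $A$, because
\[\partial(c\cap s_b\psi)\equiv-(-1)^kc\cap\psi,\qquad \partial r_a(c\cap\psi)\equiv c\cap\psi .\]
Relative to a sufficiently large $A'$, it is the class of Definition~\ref{def:products}.
\end{proof}

The first formula is Roe's, with the signs of \cite{Wul21}. There it is evaluated on all tuples and yields a class relative to $\cP_A\cup\cP_B$, and excisiveness is used to lift that class to $\HX^*(X,A\cup B)$. Relative to $\cP_A\cup\cP_B$ the two conventions compute the same cup product on $U$. Hence $\Cup$ is Roe's product on excisive triads, and the ordering extends his formula to all triads.

The second cycle is $(-1)^{k+1}$ times the one denoted $c\divideontimes\psi$ in the arXiv version of \cite{Wul21}. This factor is the sign in \eqref{eq:wulff}.

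\section{Transgression maps}\label{sec:transgression}

A Higson dominated corona $\partial X$ compactifies each $P_r$. For closed $S\subset\cP$, let $\overline S$ be its stagewise closure in $\overline\cP=\cP\cup\partial X$. Then $\overline U=U\cup\partial X$ and $\overline{NA}=NA\cup\partial A$. The transgression maps
\[T^*\colon\E^n(\partial X,\partial A)\to\EX^{n+1}(X,A),\qquad T_*\colon\EX_{m}(X,A)\to\E_{m-1}(\partial X,\partial A)\]
are the connecting homomorphisms of $(\overline\cP\setminus\overline{\cP_A},\ \partial X\setminus\partial A)$. By naturality and Lemma~\ref{lem:thick}, we may use $NA$ in place of $\cP_A$. Let $\iota\colon U\to\overline U$ be the inclusion.

\begin{lem}\label{lem:lift}
Let $\xi\in\E^n(\partial X,\partial A)$. If $\bar\xi\in\E^n(\overline U,\overline{\cP_A})$ restricts to $\xi$, then $\beta(\iota^*\bar\xi)=T^*\xi$. If $\E^*$ is continuous, such an extension exists for some $U$. Both statements also hold with $NA$ in place of $\cP_A$.
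\end{lem}

\begin{proof}
The triple $(\overline\cP,\overline U\cup\overline{\cP_A},\overline{\cP_A})$ receives proper maps from the triples
\[(\overline\cP,\ \partial X\cup\overline{\cP_A},\ \overline{\cP_A})\qquad\text{and}\qquad(\cP^\flat,\ U^\flat\cup\cP_A^\flat,\ \cP_A^\flat).\]
The coboundary of $\bar\xi$ lies in $\E^{n+1}(\cP,U\cup\cP_A)$. Under the first map it pulls back to $T^*\xi$. Under the second, which induces \eqref{eq:refilter}, it pulls back to $\delta\iota^*\bar\xi$. This proves the formula.

The obstruction to extending $\xi$ lies in $\E^{n+1}(U,\cP_A)$. By Lemma~\ref{lem:vanishing}, it vanishes after shrinking $U$. The same arguments apply to $NA$.
\end{proof}

\begin{thm}\label{thm:transgression}
Under the respective assumptions of Definition~\ref{def:products}, every triad satisfies
\[T^*(\xi\cup\eta)=T^*\xi\Cup T^*\eta,\qquad T_*(x\Cap T^*\eta)=T_*x\cap\eta\]
for all $\xi\in\E_\rI^*(\partial X,\partial A)$, $\eta\in\E_\rII^*(\partial X,\partial B)$ and $x\in\EX^\rI_*(X,A\cup B)$.
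\end{thm}

\begin{proof}
Choose extensions $\bar\xi$, $\bar\eta$ to a common $\overline U$, relative to $\overline{NA}$ and $\overline{NB}$. Then $\bar\xi\cup\bar\eta$ extends $\xi\cup\eta$ relative to $\overline{\cP_{A\cup B}}$. By Lemma~\ref{lem:lift},
\[T^*(\xi\cup\eta)=\beta(\iota^*\bar\xi\cup\iota^*\bar\eta)=T^*\xi\Cup T^*\eta.\]

For the second formula, take $c'$, $Q$ and $A'$ as in Definition~\ref{def:products}, and note that $\partial A'=\partial A$. By (C2), the class $x\Cap T^*\eta$ is represented by $(\id,\iota)_*c'/\bar\eta$, where $(\id,\iota)\colon Q\to Q\times\overline Q$. Its transgression is its boundary for the compactification $\overline Q$, and by \eqref{eq:signs} this equals $\partial((\id,\iota)_*c')/\bar\eta$.

The map $(\id,\iota)$ extends to the diagonal of $\overline Q$, which restricts to the diagonal $\Delta$ of $\partial X$. Moreover $\partial c'=T_*x$. By naturality, the class is therefore $\Delta_*(T_*x)/\eta=T_*x\cap\eta$.
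\end{proof}

\section{Assembly and coassembly}\label{sec:assembly}

We use the definitions of \cite[Section 9]{Wul21}. The Rips complexes are metrized in the usual way. Thus $X\subset P_r$ is a coarse equivalence, and for $X$ of bounded geometry the metric is, at small scales, uniformly comparable to the $\ell^1$-metric on barycentric coordinates.

For a cofinite $Q\subset P_r$ and a closed set $S$, let $\hcb(Q,S;D)$ be the algebra of bounded continuous functions $Q\to D\otimes\Kom$ of vanishing variation that vanish on $S$. Put $\hcb(U,S;D)=\varprojlim\hcb(U_r,S;D)$. For $S=\cP_A$ or $S=NA$, restriction to the vertices gives an exact sequence
\begin{equation}\label{eq:higson}
0\to\Ct_0(U\setminus S)\otimes D\otimes\Kom\to\hcb(U,S;D)\to\hc(X,A;D)\to0 .
\end{equation}
For surjectivity, represent a class by a function on $X$ that vanishes on $A$, extend it affinely, and compose with $p_A$. The coassembly map $\mu^*$ is the connecting homomorphism of \eqref{eq:higson} for $U=\cP$.

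The cup product on $\K_*(\hc)$ is induced by the pointwise tensor product of functions. If $X$ has bounded geometry, the cap product on the $\K$-theory of Roe algebras is induced by the $*$-homomorphism
\[\mathfrak m\colon\Roe(X,A\cup B;D)\otimes\hc(X,B;D')\to\Roe(X,A;D\otimes D'),\qquad[T]\otimes[f]\mapsto[Tf].\]
Both products are natural under coarse maps \cite[Section 9]{Wul21}.

Let $\iota^*\colon\K_{-n}(\hcb(U,S;D))\to h^n(U,S;D)$ be induced by the inclusion into the algebra of all continuous functions.

\begin{lem}\label{lem:Klift}
Let $S$ be $\cP_A$ or $NA$. Every $\xi\in\K_{-n}(\hc(X,A;D))$ lifts to a class $\bar\xi\in\K_{-n}(\hcb(U,S;D))$ for some $U$. Every such lift satisfies $\beta(\iota^*\bar\xi)=\mu^*\xi$.
\end{lem}

\begin{proof}
By \eqref{eq:higson}, the obstruction to lifting lies in $\K^{n+1}(U,S;D)$. It vanishes for small $U$ by Lemma~\ref{lem:vanishing}. As each $P_r\setminus U$ is relatively compact, there is an exact sequence
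\[0\to\Ct_0(\cP\setminus(U\cup S))\otimes D\otimes\Kom\to\hcb(\cP,S;D)\to\hcb(U,S;D)\to0 .\]
It maps to the sequence that defines $\mu^*$. It also maps to the sequence of algebras of continuous functions on the triple $(\cP^\flat,U^\flat\cup S^\flat,S^\flat)$, by an isomorphism on the ideals. Naturality of connecting homomorphisms gives the formula.
\end{proof}

\begin{thm}\label{thm:assembly}
Let $(X;A,B)$ be a triad, $\xi\in\K_*(\hc(X,A;D))$ and $\eta\in\K_*(\hc(X,B;D'))$. Then $\mu^*(\xi\cup\eta)=\mu^*\xi\Cup\mu^*\eta$. If $X$ has bounded geometry, then $\mu(x\Cap\mu^*\eta)=\mu(x)\cap\eta$ for all $x\in\KX_*(X,A\cup B;D)$.
\end{thm}

\begin{proof}[Proof of the first part]
Choose lifts $\bar\xi$, $\bar\eta$ over a common $U$, relative to $NA$ and $NB$. The pointwise tensor product
\[\hcb(U,NA;D)\otimes\hcb(U,NB;D')\to\hcb(U,\cP_{A\cup B};D\otimes D')\]
is compatible both with the passage to coronas and with the inclusion into continuous functions. It therefore produces a lift of $\xi\cup\eta$ whose image under $\iota^*$ is $\iota^*\bar\xi\cup\iota^*\bar\eta$. Now apply Lemma~\ref{lem:Klift}.
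\end{proof}

For the second part we need localization algebras. The algebra $\Loc(Q;D)$ is generated by the bounded, uniformly continuous families $(T_t)_{t\ge1}$ of locally compact operators whose propagation is finite and tends to zero. For closed $S$, the ideal $\Loc(S\subset Q;D)$ is generated by the families that are supported within a finite distance $\varepsilon(t)\to0$ of $Q\cap S$. The quotient is $\Loc(Q,S;D)$.

The asymptotic morphism $\theta_t(T\otimes g)=T_tg$ from $\Loc(Q,S;D)\otimes\Ct_0(Q\setminus S)$ to $D\otimes\Kom$ induces a natural isomorphism
\[\Theta\colon\K_m(\Loc(Q,S;D))\to\K_m(Q,S;D),\qquad\zeta\mapsto[\theta]\circ(\zeta\otimes1).\]
The assembly map is the limit over the Rips complexes of $(\mathrm{ev}_1)_*\circ\Theta^{-1}$. See \cite{QR10} and \cite[Section 6]{Wul22}.

\begin{lem}\label{lem:mL}
Let $X$ be uniformly locally finite, let $Q\subset P_r$ be cofinite, and let $A'\subset X$ contain a vertex of $Q$. Then $T\otimes f\mapsto(T_tf)_t$ defines a $*$-homomorphism
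\[\mathfrak m_{\mathrm L}\colon\Loc(Q,\cP_{A'\cup B};D)\otimes\hcb(Q,NB;D')\to\Loc(Q,N_{1/3}A';D\otimes D').\]
\end{lem}

\begin{proof}
The complex $Q$ is finite dimensional with bounded vertex degrees. So for each $s>0$ it has a Borel partition into sets $Z_i$ of diameter at most $s$, each within distance $s$ of at most $M_s$ members, where $M_s$ is bounded for $s\le1$. Let $\chi_i$ be the characteristic function of $Z_i$, choose $z_i\in Z_i$, and put $f_s=\sum f(z_i)\chi_i$. If $T$ has propagation at most $s$, then
\[[T,f]=[T,f-f_s]+\sum_{i,j}\chi_iT\chi_j\,(f(z_j)-f(z_i)).\]
The sum has at most $M_s$ non-zero entries in each row and column. Thus
\[\|[T,f]\|\le(M_s+2)\,\|T\|\sup_{d(p,q)\le3s}\|f(p)-f(q)\|.\]
Continuous functions of vanishing variation are uniformly continuous, so $\|[T_t,f]\|\to0$ as $t\to\infty$. The same estimate outside large compact sets, together with local compactness of $T_t$, shows that each $[T_t,f]$ is compact.

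The commutators therefore lie in the algebra of compact operator valued $\Ct_0$-functions on $[1,\infty)$. This algebra is an ideal in the algebra of all bounded continuous families, and it is contained in $\mathfrak J=\Loc(N_{1/3}A'\subset Q;D\otimes D')$. Each family $Tf$ lies in $\Loc(Q;D\otimes D')$. By the universal property of the maximal tensor product, we obtain a $*$-homomorphism from $\Loc(Q;D)\otimes\hcb(Q,NB;D')$ to the target.

It remains to show that $Tf\in\mathfrak J$ when $T$ is a generator of the ideal of $\cP_{A'\cup B}$. Let $\chi$ be the characteristic function of $N_{1/3}A'$. Then $T\chi f\in\mathfrak J$, since the propagation of $T_t$ tends to zero. For large $t$, the operator $T_t$ is supported in $N_{5/6}(A'\cup B)\subset N_{1/3}A'\cup NB$, and so $T_t(1-\chi)f=0$. For every $t$, the operator $T_t(1-\chi)f$ lies in the ideal of the Roe algebra supported near $A'$, because $f$ vanishes at infinity on each bounded neighborhood of $B$. A continuous, compactly supported family in that ideal belongs to $\mathfrak J$.
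\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:assembly}]
We may assume that $X$ is uniformly locally finite. We may also assume that it is infinite, since otherwise all groups vanish. Choose a lift $\bar\eta$ over $U$ relative to $NB$. Take $Q$, $A'$ and $c'$ as in Definition~\ref{def:products}, with $A'$ containing a vertex of $Q$. Write $\bar\eta$ also for its restriction to $Q$, and put $\zeta=\Theta^{-1}c'$. By Lemma~\ref{lem:Klift}, the class $x\Cap\mu^*\eta$ is represented by
\[c'\cap\iota^*\bar\eta\in\K_*(Q,N_{1/3}A';D\otimes D').\]

Let $M$ be the multiplication of Example~\ref{ex:K}. The asymptotic morphisms $\theta\circ(\mathfrak m_{\mathrm L}\otimes1)$ and $(\theta\otimes1)\circ(1\otimes M)$ agree, since both send $T\otimes f\otimes g$ to $(T_tfg)_t$. Composing them with the exterior product $\zeta\times\bar\eta$ gives
\[\Theta\bigl((\mathfrak m_{\mathrm L})_*(\zeta\times\bar\eta)\bigr)=c'\cap\iota^*\bar\eta .\]
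Evaluation at $t=1$ carries $\mathfrak m_{\mathrm L}$ to the homomorphism $\mathfrak m$ of $Q$. The inclusion $Q\subset P_r$ is a coarse equivalence, and $(\mathrm{ev}_1)_*\zeta=\mu(x)$. Hence
\[\mu(x\Cap\mu^*\eta)=\mathfrak m_*\bigl((\mathrm{ev}_1)_*\zeta\times\eta\bigr)=\mu(x)\cap\eta.\qedhere\]
\end{proof}

\begin{cor}
For every pointed proper metric space, $\mu^*\colon\K_{-*}(\hc(X))\to\KX^{*+1}(X,o)$ is a ring homomorphism. If $X$ has bounded geometry, then $\mu\colon\KX_*(X,o)\to\K_*(\Roe(X,o))$ is a homomorphism of $\K_*(\hc(X))$-modules, and the kernel of $\mu^*$ annihilates the image of $\mu$.\qed
\end{cor}

\section{Counterexamples}\label{sec:counter}

We first show that the continuity assumption cannot be omitted. Let $\Hh_c^*$ be compactly supported \v Cech cohomology with coefficients in $\mathbb F_2$, and let $(-)^\vee$ denote the dual vector space. Put
\[\Hh_n(\cZ)=\varinjlim\Hh^n_c(Z_r)^\vee,\qquad\widehat\Hh^n(\cZ)=\Hh_n(\cZ)^\vee=\varprojlim\Hh_c^n(Z_r)^{\vee\vee}.\]
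Dualization and direct limits are exact, so these are single-space theories. In particular, their coarsifications satisfy all the axioms required in \cite{Wul21}.

For vector spaces $V,W$, the Arens product \cite{Are51} is the map
\[V^{\vee\vee}\otimes W^{\vee\vee}\to(V\otimes W)^{\vee\vee},\qquad(\xi\times\eta)(b)=\eta\bigl(w\mapsto\xi(b(-,w))\bigr).\]
Compose it with the double dual of the cross product of $\Hh_c^*$ and pass to the limit over $r$. This gives a cross product $\widehat\Hh^*\otimes\widehat\Hh^*\to\widehat\Hh^*$. The rules \eqref{eq:signs} hold because the Arens product is natural for all linear maps in $V$ and in $W$. Dually, the formula $(z/\eta)(\xi)=(\xi\times\eta)(z)$ defines a slant product from $\Hh_*\otimes\widehat\Hh^*$ to the homology theory $\cZ\mapsto\varinjlim\widehat\Hh^*(Z_r)^\vee$.

\begin{thm}\label{thm:noextension}
The secondary products \eqref{eq:wulff} of this cross product and this slant product have no natural bi-additive extension from deformation triads to all triads of bounded geometry.
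\end{thm}

\begin{proof}
Let $Y$ be the vertex set of the tree formed by the ray $\N\times\{0\}$ and the lines $X_l=\{l^2\}\times\Z$, $l\ge1$, with the path metric. Put $o=(0,0)$ and $X=\{o\}\cup\bigcup_lX_l$, and let $f\colon X\to Y$ be the inclusion. Contraction along geodesics makes $(Y;o,o)$ a deformation triad.

Let $v_l$ be the characteristic function of $X_l$, and let $u_k$ be that of $\bigcup_{l\le k}\{l^2\}\times\Z_{>0}$. Each of them changes its value along only finitely many edges of the tree. Their coboundaries thus define classes in $\HX^1(Y,o;\mathbb F_2)$. Fix a free ultrafilter on $\N$, let $\lim$ denote the limit along it, and define $\xi,\eta\in\widehat\HX^1(Y,o)$ by
\[\xi(z)=\lim_k\langle\delta u_k,z\rangle,\qquad\eta(z)=\lim_l\langle\delta v_l,z\rangle .\]
The distance from $X_l$ to the rest of $X$ is $2l-1$. So $\delta v_l$ vanishes on $P_r(X)$ once $2l-1>r$. Every homology class of $X$ comes from a finite scale, and therefore
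\[f^*\eta=0 .\]

Let $c\in\HX_1(X,o;\mathbb F_2)$ be the sum of all edges of all the lines $X_l$. By Theorems~\ref{thm:comparison} and \ref{thm:roe}, Wulff's product of $[\delta u_k]$ and $[\delta v_l]$ is $[\delta(u_kv_l)]$. For $k\ge l$, this class takes the value $1$ on $f_*c$. The definition of the Arens product now gives
\begin{align*}
(\xi\Cup\eta)(f_*c)&=(\xi\times\eta)(\Gamma_*\sigma_*f_*c)\\
&=\lim_l\lim_k\langle[\delta u_k]\times[\delta v_l],\Gamma_*\sigma_*f_*c\rangle
=\lim_l\lim_k\langle\delta(u_kv_l),f_*c\rangle=1 .
\end{align*}
Hence $f^*(\xi\Cup\eta)\ne0$, whereas a natural bi-additive extension would give $f^*\xi\Cup f^*\eta=0$.

The same computation shows that $(f_*c\Cap\eta)(\xi)=1$. A natural bi-additive extension would instead give $f_*c\Cap\eta=f_*(c\Cap f^*\eta)=0$.
\end{proof}

Without bounded geometry, $\mathfrak m$ is not available. The next theorem shows that no other cap product on the $\K$-theory of Roe algebras can take its place in Theorem~\ref{thm:assembly}.

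\begin{thm}\label{thm:spheres}
There are a pointed proper metric space $(X,o)$ and classes $x\in\KX_0(X,o)$, $\eta\in\K_0(\hc(X))$ with $\mu(x)=0$ and $\mu(x\Cap\mu^*\eta)\ne0$.
\end{thm}

\begin{proof}
Let $S_k\subset\mathbb R^{2k+1}$ be the round sphere of radius $k$, with a base point $o_k$. Let $X=\bigsqcup_{k\ge1}S_k$ and $o=o_1$. For $p\in S_k$ and $q\in S_l$ with $k\neq l$, put
\[d(p,q)=d(p,o_k)+|k^2-l^2|+d(o_l,q).\]
Let $x$ be the coarse class of the spin Dirac operator $\mathcal D$. The scalar curvature of $S_k$ is $2k(2k-1)/k^2\ge2$. So $\mathcal D$ has a spectral gap and $\mu(x)=0$, as in \cite[Section 8]{Yu98}.

Choose anticommuting self-adjoint unitaries $\gamma_0,\dots,\gamma_{2k}$ on $\mathbb C^{2^k}$, and let
\[q_k(z)=\tfrac12\Bigl(1+\tfrac1k\textstyle\sum_jz_j\gamma_j\Bigr)\]
be the Bott projection on $S_k$. It is $1/(2k)$-Lipschitz. Hence the $q_k$ form a projection $q\in\hcb(X)$, which defines a class $\eta\in\K_0(\hc(X))$. The Dirac operator of $S_k$ twisted by $q_k$ has index $\pm1$.

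A partition of unity gives a proper map $\kappa$ from $X$ to a Rips complex of a discretization, and $x$ is represented by $\kappa_*[\mathcal D]$. Let $\bar\eta$ be a lift over $U$ as in Lemma~\ref{lem:Klift}. For large $k_0$, the map $\kappa$ sends $X'=\bigsqcup_{k\ge k_0}S_k$ into $U$. The classes $\kappa^*\bar\eta$ and $[q]$ in $\K_0(\hcb(X'))$ have the same image in $\K_0(\hc(X))$. They therefore differ by a class supported on finitely many spheres, and after increasing $k_0$ they agree. By (C1), $x\Cap\mu^*\eta$ is the image of $[\mathcal D]\cap[q]\in\K_0(X')$.

Collapsing each sphere to a point is a coarse map to $Y=\{k^2\mid k\ge1\}$. We have $\Roe(Y,1)\cong\prod\Kom/\bigoplus\Kom$, and assembly for $Y$ induces the quotient map
\[\K_0(Y)=\textstyle\prod\Z\to\prod\Z/\bigoplus\Z=\K_0(\Roe(Y,1)).\]
By naturality, $\mu(x\Cap\mu^*\eta)$ maps to the sequence of twisted indices. Its entries are $\pm1$, so it is non-zero.
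\end{proof}

\begin{rem}
The subspaces must also be non-empty. The unit of $\HX^{*+1}(\Z,0;\Z)$ maps to zero in $\HX^1(\Z;\Z)$. A natural bi-additive product for the triple $(\Z;\emptyset,\{0\})$ would therefore force the unit to act as zero on the non-trivial group $\HX^1(\Z,0;\Z)$.
\end{rem}

\begin{thebibliography}{EWZ21}

\bibitem[Are51]{Are51} R.~Arens. The adjoint of a bilinear operation. \emph{Proc. Amer. Math. Soc.} 2 (1951), 839--848.

\bibitem[Ban24]{Ban24} A.~Banerjee. On the computation of coarse cohomology. arXiv:2401.02231.

\bibitem[BL24]{BL24} U.~Bunke and M.~Ludewig. Coronas and Callias type operators in coarse geometry. arXiv:2411.01646.

\bibitem[EM06]{EM06} H.~Emerson and R.~Meyer. Dualizing the coarse assembly map. \emph{J. Inst. Math. Jussieu} 5 (2006), 161--186.

\bibitem[EWZ21]{EWZ21} A.~Engel, C.~Wulff and R.~Zeidler. Slant products on the Higson--Roe exact sequence. \emph{Ann. Inst. Fourier} 71 (2021), 913--1021.

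\bibitem[Har22]{Har22} E.~Hartmann. Coarse sheaf cohomology. arXiv:2205.01635.

\bibitem[Phi89]{Phi89} N.~C. Phillips. Representable $K$-theory for $\sigma$-$C^*$-algebras. \emph{$K$-Theory} 3 (1989), 441--478.

\bibitem[QR10]{QR10} Y.~Qiao and J.~Roe. On the localization algebra of Guoliang Yu. \emph{Forum Math.} 22 (2010), 657--665.

\bibitem[Roe93]{Roe93} J.~Roe. Coarse cohomology and index theory on complete Riemannian manifolds. \emph{Mem. Amer. Math. Soc.} 104 (1993), no.~497.

\bibitem[Vol21]{Vol21} M.~Volpe. The six operations in topology. arXiv:2110.10212.

\bibitem[WY20]{WY20} R.~Willett and G.~Yu. \emph{Higher Index Theory}. Cambridge University Press, 2020.

\bibitem[Wul16]{Wul16} C.~Wulff. Coarse co-assembly as a ring homomorphism. \emph{J. Noncommut. Geom.} 10 (2016), 471--514.

\bibitem[Wul21]{Wul21} C.~Wulff. Secondary cup and cap products in coarse geometry. \emph{Res. Math. Sci.} 8 (2021). Section and theorem numbers refer to arXiv:2012.11296.

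\bibitem[Wul22]{Wul22} C.~Wulff. Equivariant coarse (co-)homology theories. \emph{SIGMA} 18 (2022), 057.

\bibitem[Yu98]{Yu98} G.~Yu. The Novikov conjecture for groups with finite asymptotic dimension. \emph{Ann. of Math.} 147 (1998), 325--355.

\end{thebibliography}

\end{document}
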